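\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\ok}{\overline{k}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\widetilde{\varepsilon}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
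\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\power}[2]{#1[\![#2]\!]}
\newcommand{\laurent}[2]{#1(\!(#2)\!)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\title[Multiple zeta values of arbitrary level]{Multiple zeta values of arbitrary level in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

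\begin{abstract}
Let $N\in\Fq[\theta]$ be monic and nonconstant. Imposing congruence conditions modulo $N$ in Thakur's multiple zeta series gives the multiple zeta values attached to the $N$-th Carlitz cyclotomic field. For every $N$ and every weight we determine the dimension of the space they span, both over $\Fq(\theta)$ and over its algebraic closure. The generating series is a rational function that depends on $N$ only through its degree and its Euler function. For $\deg N=1$ the dimension in weight $w$ is $(q-1)q^{w-1}$. Over the algebraic closure, we construct a basis and prove that these values span a graded polynomial algebra whose quotient by the Carlitz period is a Hopf algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical problem}
Let $N$ be a positive integer. The cyclotomic multiple zeta values (MZV's) of level $N$ and weight $s_1+\cdots+s_\ell$ are the convergent series
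\[
\sum_{n_1>\cdots>n_\ell\geq 1}\frac{\xi_1^{n_1}\cdots\xi_\ell^{n_\ell}}{n_1^{s_1}\cdots n_\ell^{s_\ell}},\qquad \xi_i^N=1 .
\]
They are finite Fourier transforms of the series in which each $n_i$ is confined to a residue class modulo $N$. A product of such values is a linear combination of such values, so the study of their algebraic relations leads to the following.

\begin{problem}\label{Prob}
Determine the dimension of the space spanned by the MZV's of level $N$ and weight $w$.
\end{problem}

Deligne and Goncharov \cite{DG05} gave an upper bound through mixed Tate motives. For motivic values their bound is attained when $N=1$ \cite{Br12}, when $N=2,3,4,8$ \cite{De10}, and more generally when $N$ is a power of $2$ or $3$ \cite{Hi24}. Goncharov \cite{Gon01} showed that it is not attained for many primes, starting with $N=5$. For general $N$ even the motivic dimension is unknown, and passing to actual numbers would require the period conjecture.

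In this paper we solve the function field version of Problem~\ref{Prob} at every nonconstant level.

\subsection{The main results}
Let $A:=\Fq[\theta]$, $k:=\Fq(\theta)$ and $k_\infty:=\laurent{\Fq}{1/\theta}$. Let $\Ci$ be a completed algebraic closure of $k_\infty$, and let $\ok\subset\Ci$ be the algebraic closure of $k$. Fix a monic $N\in A$. For positive integers $\fs=(s_1,\ldots,s_\ell)$ and $\balpha=(\alpha_1,\ldots,\alpha_\ell)\in(A/N)^\ell$, we put
\[
\zeta_A(\fs;\balpha):=\sum_{\substack{a_i\in A\text{ monic},\ a_i\equiv\alpha_i \bmod N\\ \deg a_1>\cdots>\deg a_\ell}}\frac{1}{a_1^{s_1}\cdots a_\ell^{s_\ell}}\in k_\infty
\]
and call it an MZV of \emph{level} $N$ and \emph{weight} $s_1+\cdots+s_\ell$. Let $\cZ_{N,w}$ and $\oZ_{N,w}$ be the spans over $k$ and $\ok$ of those of weight $w$, with $\cZ_{N,0}=k$, and put $\oZ_N:=\sum_w\oZ_{N,w}$. The space $\oZ_N$ contains every multiple Dirichlet--Goss $L$-value whose characters are defined modulo $N$.

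For $N=1$ these are Thakur's MZV's \cite{T04}. Todd \cite{To18} predicted their dimensions. Ngo Dac \cite{ND21} proved the upper bound, and equality was proved by Chang--Chen--Mishiba \cite{CCM23} and by Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP24a}. The latter authors \cite{IKLNP24a, IKLNP24b} also settled Harada's variants (see \cite{Ha21}), in which $a_i$ is weighted by $\xi_i^{\deg a_i}$ for a root of unity $\xi_i$. Those variants belong to the constant field extensions of $k$. Congruence conditions belong instead to the Carlitz cyclotomic fields, which are ramified and have unbounded genus. Here weight one was studied by Anderson \cite{A96} and Lutes--Papanikolas \cite{LP13}. Gezmi\c{s} \cite{Ge19} gave a logarithmic interpretation of multiple Dirichlet--Goss $L$-values, with transcendence results for $\Fq$-valued characters. For nonconstant $N$ we know of no earlier formula, proved or conjectured, for the dimension of $\oZ_{N,w}$ beyond weight one.

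Our formula involves a polynomial that depends only on $q$ and $\deg N$.

\begin{definition}\label{D: R}
Let $m\geq1$, let $\eta$ be a variable, and put $\eps:=\theta-\eta^{q^{m-1}}$. Let $\cD$ be the $\eps$-adic completion of $k[\eta]$. It is a discrete valuation ring with residue field $k^{1/q^{m-1}}$. Define $c_i\in\cD$ by the expansion in $1/t$
\begin{equation}\label{E: Gamma m}
\Gamma_m:=\prod_{j=0}^{m-2}(t-\eta^{q^j})\prod_{j\geq0}\Bigl(1+\frac{\eps^{q^j}}{t-\theta^{q^j}}\Bigr)=t^{m-1}+c_1t^{m-2}+c_2t^{m-3}+\cdots .
\end{equation}
Let $\cR\subset\cD$ be the closed $k$-subalgebra generated by the elements
\[
\frac1z\prod_{j=0}^{m-1}(\theta-\eta^{q^j}),\qquad 0\neq z\in\Fq+\Fq c_1+\cdots+\Fq c_{m-1}.
\]
We put
\[
\rho_i:=\dim_k\frac{\cR\cap\eps^i\cD}{\cR\cap\eps^{i+1}\cD},\qquad P_m(x):=(1-x)\sum_{i\geq0}\rho_ix^i .
\]
\end{definition}

By Proposition~\ref{P: Pm}, $P_m$ is a polynomial of degree less than $m$ with non-negative coefficients, and $P_m(0)=1$, $P_m(1)=q^{m-1}$. It is therefore obtained from one finite computation in $k[\eta]/(\eps^{m})$. We have $P_1=1$ and $P_2=1+(q-1)x$, and for prime $q$ we have $P_3=1+\bigl(\binom{q+1}{2}-1\bigr)x+\binom q2x^2$. We have no closed expression for $P_m$ in general.

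\begin{theorem}\label{T: Dim}
Let $N\in A$ be monic of degree $m\geq1$. Put $n:=\#(A/N)^\times$, $r:=n/(q-1)$ and $Q(x):=(1-x)(1+(r-1)x)$. Then
\begin{align*}
\sum_{w\geq0}(\dim_k\cZ_{N,w})\,x^w&=\frac{Q(x)}{Q(x)-nxP_m(x)},\\
\sum_{w\geq0}(\dim_{\ok}\oZ_{N,w})\,x^w&=\frac{1-x}{Q(x)-nxP_m(x)}.
\end{align*}
\end{theorem}

There is no hypothesis on $q$ or on the factorization of $N$. The proof produces a basis (Theorem~\ref{T: Basis}) and a procedure for expanding any polynomial in MZV's of level $N$ in that basis. It thus determines all algebraic relations among these values. Their overall structure is as follows, where $\tpi$ denotes the Carlitz period.

\begin{theorem}\label{T: Alg}
Keep the notation of Theorem~\ref{T: Dim}.
\begin{enumerate}
\item $\oZ_N=\bigoplus_w\oZ_{N,w}$ is a graded $\ok$-algebra, and $\tpi\in\oZ_{N,1}$. Deconcatenation of $(\fs;\balpha)$ makes $\oZ_N/(\tpi)$ a Hopf algebra.
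\item $\oZ_N$ is a polynomial algebra with $\nu_w$ generators in weight $w$, where
\[
\prod_{w\geq1}(1-x^w)^{-\nu_w}=\frac{1-x}{Q(x)-nxP_m(x)} .
\]
In particular, the MZV's of level $N$ and weight at most $w$ generate a field of transcendence degree $\nu_1+\cdots+\nu_w$ over $k$.
\end{enumerate}
\end{theorem}

For $N=1$, the Hopf algebra structure is due to Mishiba \cite{Mi26} and Tsui \cite{Ts26}, and polynomiality is due to Lai \cite{La26}.

\subsection{Ideas of the proof}
As in the work of Chang, Chen and Mishiba \cite{CCM22}, we place MZV's inside an algebra of Carlitz multiple polylogarithms, where the product is the stuffle product. The main task is to identify the subalgebra that they span.

We introduce finite-dimensional spaces $\cM_w$ and $\cB_w$ of functions on the cyclotomic curve, with a difference operator $\Delta\colon\cB_w\to\cM_w$. Every word $\bh$ with letters in the spaces $\cM_w$ has an iterated sum $I(\bh)$, and a letter in the image of $\Delta$ can be removed by summation by parts. The argument then has three steps.
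\begin{enumerate}
\item The power sums of level $N$ are values of elements of $\cM_w$. Near the $n$ zeros of $\eps$, these elements and all their Frobenius twists have expansions in the ring $\cR$. This local condition cuts out subspaces $M_w\subset\cM_w$ and $B_w\subset\cB_w$.
\item Summing all twists modulo $\eps^w$ defines a regulator map. A contraction argument shows that its kernel lies in the image of $\Delta$. A distribution relation shows that, on monomials in the power sums, it is congruent to its first term modulo $1/\theta$. We deduce that these monomials span $M_w/\Delta B_w$ and that
\[
\dim_k M_w/\Delta B_w=n(\rho_0+\cdots+\rho_{w-1})-r .
\]
\item By the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04}, the iterated sums of the words in a basis of $\bigoplus_wM_w/\Delta B_w$ are linearly independent over $\ok[\tpi]$.
\end{enumerate}

Several ingredients come from earlier work. The functions $1+\psi_\alpha$ in the first step are the Coleman functions of \cite[\S 6.3]{ABP04}, which go back to \cite{Co88} and to Anderson's solitons \cite{A92}. We derive the properties we need directly. The cokernel of $\Delta$ is a cyclotomic variant of the motivic cohomology of Carlitz twists, for which Gazda and Maurischat \cite{GM22} study a related regulator. The third step uses the deformation series of \cite{AT09, C14} and a difference version of the independence argument for iterated integrals in \cite{DDMS11}. The new points are the ring $\cR$ and the exact count in the second step.

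\subsection{Organization of this paper}
Section~\ref{S: Prelim} sets up the product formula, the curve and the iterated sums. Sections~\ref{S: Local} and \ref{S: Count} carry out the first two steps. Section~\ref{S: Main} contains the third step and the proofs of the main theorems, followed by examples and a $v$-adic conjecture.

\section{Preliminaries}\label{S: Prelim}

\subsection{Notations}
We fix $N$, $m$, $n$, $r$ as in Theorem~\ref{T: Dim} and use the following symbols.

\medskip
\begin{tabular}{lcl}
$p$ &=& the characteristic of $\Fq$.\\
$G$ &=& $(A/N)^\times$.\\
$E$ &=& $q^{m-1}$.\\
$\fo$ &=& the valuation ring of $k$ at the infinite place.\\
$\theta_j$ &=& $\theta^{q^j}$.\\
$y_j$ &=& $\eta^{Eq^j}$ for $j\geq1-m$, so that $\eps=\theta-y_0$.\\
$L_d$, $D_d$ &=& $\prod_{j=1}^d(\theta-\theta_j)$ and $\prod_{j=0}^{d-1}(\theta_d-\theta_j)$.\\
$f^{(i)}$ &=& $f(t)$ with its coefficients raised to the power $q^i$.\\
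$\varpi$ &=& a fixed element of $\ok$ with $\varpi^{1-q}=-\theta$.\\
$\Omega$ &=& $\varpi^q\prod_{j\geq1}(1-t/\theta_j)$, so that $\Omega^{(-1)}=(t-\theta)\Omega$.\\
$\tpi$ &=& $1/\Omega(\theta)=\lim_{d\to\infty}\varpi^{-q^{d+1}}/L_d$.
\end{tabular}
\medskip

\noindent
We identify $\alpha\in A/N$ with its representative of degree less than $m$. Inside an expression in $t$, the symbols $\alpha$ and $N$ stand for $\alpha(t)$ and $N(t)$.

\subsection{Power sums and their products}
Let $S_d(s;\alpha)$ be the sum of $a^{-s}$ over the monic $a\equiv\alpha\bmod N$ of degree $d$. For a sequence $f=(f_d)_{d\geq0}$ put $(\Sigma f)_d:=\sum_{i<d}f_i$. Define $k$-vector spaces of sequences by $\cT_0:=k$ and
\[
\cS_w:=\sum_{s=1}^w\sum_{\alpha\in A/N}S_\bullet(s;\alpha)\,\cT_{w-s},\qquad \cT_w:=\Sigma\cS_w\qquad(w\geq1).
\]
The limits of the sequences in $\cT_w$ form $\cZ_{N,w}$. The next lemma is Thakur's $q$-shuffle product \cite{T10} with congruence conditions.

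\begin{lemma}\label{L: Product}
We have $\cT_w\cT_{w'}\subset\cT_{w+w'}$, $\cS_w\cT_{w'}\subset\cS_{w+w'}$ and $\cS_w\cS_{w'}\subset\cS_{w+w'}$. In particular, $\cZ_{N,w}\cZ_{N,w'}\subset\cZ_{N,w+w'}$.
\end{lemma}

\begin{proof}
For $a\neq a'$, partial fractions express $a^{-s}(a')^{-s'}$ as a universal $\mathbb F_p$-linear combination of $a^{-i}(a-a')^{-j}$ and $(a')^{-i}(a-a')^{-j}$, with $i,j\geq1$ and $i+j=s+s'$. Let $a\equiv\alpha$ and $a'\equiv\alpha'$ be monic of degree $d$. When one of them is fixed, $a-a'$ runs over the nonzero polynomials of degree less than $d$ congruent to $\alpha-\alpha'$. The sum of $(a-a')^{-j}$ is then the $d$-th term of
\[
\sum_{c\in\Fq^\times}c^{-j}\,\Sigma S_\bullet\bigl(j;(\alpha-\alpha')/c\bigr)\in\cT_j .
\]
Adding the terms with $a=a'$, we get $S_\bullet(s;\alpha)S_\bullet(s';\alpha')\in\cS_{s+s'}$.

Now use induction on $w+w'$. The second and third inclusions follow from this formula and from the first inclusion in lower weight. The first then follows from $\Sigma f\cdot\Sigma f'=\Sigma(f\,\Sigma f'+f'\,\Sigma f+ff')$.
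\end{proof}

We also use Carlitz's formulas (see \cite[Ch.~3]{Go96}): for $j\geq0$,
\begin{equation}\label{E: Carlitz}
\sum_{\substack{a\text{ monic}\\ \deg a=j}}\frac1{a+X}=\frac1{L_j+e_j(X)},\qquad e_j(X):=\sum_{i=0}^j\frac{L_j}{D_iL_{j-i}^{q^i}}X^{q^i}.
\end{equation}

\subsection{The cyclotomic curve}\label{Ss: Curve}
Let $\exp_C$ be the Carlitz exponential, so that $1/\exp_C(X)=\sum_{a\in A}(X+a\tpi)^{-1}$. For $\beta\in A/N$ put $\lambda_\beta:=\exp_C(\tpi\beta/N)$. The map $\beta\mapsto\lambda_\beta$ is $\Fq$-linear and injective, and $\lambda_{\theta\beta}=\theta\lambda_\beta+\lambda_\beta^q$.

We recall the following facts from \cite[Ch.~12]{Ro02}. The field $K:=k(\lambda_1)$ is Galois over $k$ with group $G$, acting by $\sigma\lambda_\beta=\lambda_{\sigma\beta}$. It is unramified outside $N$ and $\infty$, and its ring of integers is $\cO_K=A[\lambda_1]$. It has $r$ infinite places, and $[K\cap k_\infty:k]=r$. It lies in $\laurent{\Fq}{\varpi}$, so its constant field is $\Fq$.

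For an $\Fq$-algebra $R$ and $f\in R[t]/(N)$, let $\Res_N(f)$ be the coefficient of $t^{m-1}$ in the representative of degree less than $m$. This is the sum of the residues of $f\,dt/N$ at the roots of $N$, and the pairing $\Res_N(ff')$ is perfect. Define $\omega\in\cO_K[t]/(N)$ by $\Res_N(\beta\omega)=\lambda_\beta$ for all $\beta$. Then
\[
\omega^{(1)}=(t-\theta)\omega,\qquad \sigma(\omega)=\sigma(t)\,\omega\quad(\sigma\in G).
\]
By Moore's determinant, the multiples $\omega,\omega^{(1)},\ldots,\omega^{(m-1)}$ of $\omega$ form a basis of $K[t]/(N)$. So the norm of $\omega$ is nonzero, and the first equation shows that its $(q-1)$-st power is $\pm N$. Hence $\omega$ is a unit over $\cO_K[1/N]$.

Put $\cO:=\cO_K^{1/E}\subset\ok$ and $\omega':=\omega^{(1-m)}\in\cO[t]/(N)$. We define
\[
\cA:=(K\otimes_{\Fq}\cO)^G,
\]
the ring of invariants for the diagonal action. Scalars always act through the first factor. In particular $\theta$ means $\theta\otimes1$, and we put $\eta:=1\otimes\theta^{1/E}$. For a field $k'\supset K$, Galois descent gives $k'\otimes_k\cA=k'\otimes_{\Fq}\cO$. This is the coordinate ring of a smooth connected affine curve with $r$ points at infinity. The group $G$ acts on $\cA$ by $\sigma\otimes1$, and $\cA[1/N(\eta)]$ is an \'etale $G$-cover of $k[\eta,1/N(\eta)]$.

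Let $\tau(c\otimes f):=c\otimes f^q$. This commutes with $G$. The corresponding self-map $\phi$ of the curve is bijective on $\ok$-points and satisfies $\operatorname{ord}_\fp(\tau H)=q\operatorname{ord}_{\phi(\fp)}(H)$. The unit
\[
\bG:=\frac{\omega\otimes1}{1\otimes\omega'}\in\cA[1/N(\eta)][t]/(N)
\]
satisfies
\begin{equation}\label{E: bG}
\tau\bG=\frac{\bG}{t-\eta},\qquad \bG^{(1)}=\frac{t-\theta}{t-\eta}\,\bG,\qquad \sigma(\bG)=\sigma(t)\,\bG .
\end{equation}
The coefficients of $\bG^{-1}$ generate $\cA$ over $k[\eta]$, as one sees after extending scalars to $K$.

Each $\sigma\in G$ gives an embedding $f\mapsto\sigma(f)$ of $\cO$ in $\laurent{\Fq}{\varpi^{1/E}}$. Replacing $\varpi^{1/E}$ by a variable $\pi$, we obtain $n$ \emph{expansions at infinity} $k'\otimes\cO\hookrightarrow\laurent{k'}{\pi}$. In each of them
\[
\eta=-\pi^{1-q},\qquad \eps=\theta+\pi^{-(q-1)E},\qquad (\tau H)(\pi)=H(\pi^q).
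\]
We write $\deg H$ for the largest pole order of $H$ among these expansions.

\subsection{Iterated sums}
Let $u$ be a variable fixed by $G$. Extend $\tau$ by $\tau u:=u/(\theta-y_1)$, so that $\tau(\eps u)=u$, and put $\Delta:=\tau-1$. For $w\geq1$ we define
\begin{align*}
\cM_w&:=\{Hu^w : H\in\cA,\ \deg H<wq^m\},\\
\cB_w&:=\{H(\eps u)^w : H\in\cA,\ \deg H\leq wE\},
\end{align*}
and say that their elements have weight $w$. A bar over such a space denotes extension of scalars to $\ok$. We have
\begin{equation}\label{E: Delta}
\Delta\bigl(H(\eps u)^w\bigr)=(\tau H-\eps^wH)u^w,
\end{equation}
and if $\deg H\leq wE$ the terms in $\pi^{-wq^m}$ cancel. Therefore $\cM:=\bigoplus_w\cM_w$ and $\cB:=\bigoplus_w\cB_w$ satisfy
\begin{equation}\label{E: Closed}
\cM\cM\subset\cM,\qquad \cB\cM\subset\cM,\qquad \cB\cB\subset\cB,\qquad \Delta\cB\subset\cM .
\end{equation}

Let $\mu\colon\ok\otimes\cO\to\ok$ be the multiplication map. For $h=Hu^w$ and $d\geq0$ put $h[d]:=\mu(\tau^dH)/L_d^w$. This is multiplicative in $h$, and $(\tau h)[d]=h[d+1]$. The limit formula for $\tpi$ shows that $h[d]\to0$ for $h\in\cM_w$. It also shows that for $g\in\cB_w$
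\[
g[0]=0,\qquad g[\infty]:=\lim_{d\to\infty}g[d]\in K\tpi^w .
\]
For a word $\bh=(h_1,\ldots,h_\ell)$ with letters in $\overline\cM$, define
\[
I(\bh):=\sum_{d_1>\cdots>d_\ell\geq0}h_1[d_1]\cdots h_\ell[d_\ell]\in\Ci,\qquad I(\emptyset):=1 .
\]
If $h_i=(1\otimes f_i)u^{s_i}$, this is the Carlitz multiple polylogarithm $\Li_\fs(f_1,\ldots,f_\ell)$ of \cite{C14}. Letters of this form span $\overline\cM$.

Let $\ba,\bc$ be words and $g\in\overline\cB$. Summing first over the index that belongs to $\Delta g$ gives
\begin{equation}\label{E: Parts}
I(\ba,\Delta g,\bc)=I(\ba\cdot g,\bc)-I(\ba,\tau g\cdot\bc).
\end{equation}
Here $g$ multiplies the last letter of $\ba$, and $\tau g=g+\Delta g$ multiplies the first letter of $\bc$. If $\ba$ is empty, the first term on the right means $g[\infty]I(\bc)$. If $\bc$ is empty, the second term is $0$.

\begin{lemma}\label{L: Reduce}
Let $k'$ be $k$ or $\ok$. Let $M'\subset k'\otimes\cM$ and $B'\subset k'\otimes\cB$ be graded subspaces that satisfy \eqref{E: Closed}, and let $\cH\subset M'$ be a set of homogeneous elements spanning $M'/\Delta B'$. Then every $I(\bh)$ with homogeneous letters in $M'$ is a $k'$-linear combination of terms $I(\bh')$ and $g[\infty]I(\bh')$ of the same total weight, where $g\in B'$ and $\bh'$ is a word in $\cH$.
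\end{lemma}

\begin{proof}
Write each letter as a linear combination of elements of $\cH$ and an element of $\Delta B'$. Formula \eqref{E: Parts} shortens every word that contains a letter of the second kind. We conclude by induction on the length.
\end{proof}

\section{Power sums on the cyclotomic curve}\label{S: Local}

\subsection{The crucial result}
We first expand functions at the zeros of $\eps$. We have
\[
\mu(\bG)=\omega/\omega'=\prod_{j=0}^{m-2}(t-\theta^{q^j/E}),
\]
so $\mu$ maps $\cA$ to $k^{1/E}=\cD/\eps\cD$. By \'etaleness it lifts uniquely to a $k[\eta]$-algebra homomorphism
\[
\iota\colon\cA\hookrightarrow\cD .
\]
We extend $\iota$ to fractions and put $\iota(u):=1$. Then $h[d]$ is the residue of $\iota(\tau^dh)$ modulo $\eps$. As the cover is Galois, the maps $\iota\sigma$ give an isomorphism
\begin{equation}\label{E: Split}
\cD\otimes_{k[\eta]}\cA\cong\cD^G .
\end{equation}

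The product $\Gamma_m$ of \eqref{E: Gamma m}, read modulo $N$, satisfies the second equation of \eqref{E: bG} and is congruent to $\iota(\bG)$ modulo $\eps$. Their ratio is fixed by twisting and congruent to $1$, so $\iota(\bG)=\Gamma_m$. For $d\geq m-1$, both $\iota(\tau^d\eta)$ and the coefficients of $\iota(\tau^d\bG^{-1})$ therefore lie in $\power{k}{\eps}$. It follows that
\begin{equation}\label{E: Tail}
\iota(\tau^dh)\in\power{k}{\eps}\qquad(h\in\cA[u],\ d\geq m-1).
\end{equation}

\begin{definition}
Let $M_w\subset\cM_w$ and $B_w\subset\cB_w$ consist of the elements $h$ such that $\iota(\sigma\tau^dh)\in\cR$ for all $\sigma\in G$ and all $d\geq0$.
\end{definition}

The sums $M:=\bigoplus_w M_w$ and $B:=\bigoplus_w B_w$ again satisfy \eqref{E: Closed}. For $\alpha,\gamma\in A/N$ with $\gamma\neq0$, we put
\begin{gather*}
\psi_\alpha:=-\Res_N(\alpha\bG),\qquad b:=\prod_{j=0}^{m-1}(\theta-\eta^{q^j}),\\
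W_\alpha:=\frac{bu}{N(\theta)(1+\psi_\alpha)},\qquad F_\gamma:=\frac{bu}{N(\theta)\psi_\gamma}.
\end{gather*}
The denominators are nonzero by Lemma~\ref{L: Zeros} below. By \eqref{E: bG} we have $\sigma W_\alpha=W_{\sigma\alpha}$, $\sigma F_\gamma=F_{\sigma\gamma}$ and
\begin{equation}\label{E: psi}
\psi_\alpha-\psi_\alpha^q=(\theta-\eta)\,\tau\psi_\alpha .
\end{equation}
Since $\tau(bu)=bu/(\theta-\eta)$ and $\sum_{c\in\Fq}(X+c)^{-1}=(X-X^q)^{-1}$, this gives
\begin{equation}\label{E: Delta F}
\Delta F_\gamma=\sum_{c\in\Fq^\times}c^{-1}W_{\gamma/c}.
\end{equation}

\begin{theorem}\label{T: Local}
We have $\power{k}{\eps}\subset\cR$, and there is an $\fo$-subalgebra $\cR^\circ=\fo\oplus\fa$ of $\cR$, with $\fa=\cR^\circ\cap\eps\cD$, for which the following hold.
\begin{enumerate}
\item The elements $\iota(F_\gamma)$ lie in $\fa$. Modulo any power of $\eps$, they generate the algebra $\cR^\circ$ over $\fo$ and the algebra $\cR$ over $k$.
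\item $\iota(W_1)\in1+\fa$, and $\iota(W_\alpha)\in\fa$ for $\alpha\neq1$.
\item $\iota(\tau^dW_\alpha)\in\theta^{-d}\cR^\circ$ and $\iota(\tau^dF_\gamma)\in\cR^\circ$ for all $d\geq0$.
\item $W_\alpha\in M_1$ and $F_\gamma\in B_1$.
\item There are $W_{s,\alpha}\in M_s$, with $W_{1,\alpha}=W_\alpha$, such that $W_{s,\alpha}[d]=S_d(s;\alpha)$ for all $s\geq1$ and $d\geq0$.
\end{enumerate}
\end{theorem}

The proof needs one global lemma and three local ones.

\begin{lemma}\label{L: Zeros}
Let $\gamma\neq0$. Then $\psi_\gamma$ has a simple zero at every point at infinity. On the affine curve over $\ok$, every zero of $\psi_\gamma$ or of $1+\psi_\gamma$ is a zero of $b$.
\end{lemma}

\begin{proof}
In an expansion at infinity, the unit $\omega'\cdot\pi\prod_{j\geq0}(1-t/\eta^{q^j})$ is fixed by twisting. It therefore equals $\beta^{-1}$ for some $\beta\in G$. Thus $\psi_\gamma=-\lambda_{\beta\gamma}\pi+O(\pi^2)$, which proves the first assertion.

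Put $b':=b/\eps$. We claim that $\psi_\gamma$ does not vanish at a point $\fp$ where $b'\neq0$. Suppose first that $N(\eta)\neq0$ at $\fp$, and put
\[
f_i:=\prod_{j=0}^{i-1}(t-\theta_j)\prod_{j=i}^{m-2}(t-\eta^{q^j})\qquad(0\leq i<m).
\]
By \eqref{E: bG} we have $\psi_\gamma^{q^i}=-\Res_N(\gamma f_i\,\tau^{m-1}\bG)$. At $\fp$ the matrix $(f_i(\theta_j))_{0\leq i,j<m}$ is triangular with nonzero diagonal, so the $f_i$ form a basis of $\ok[t]/(N)$. Since $\tau^{m-1}\bG$ is a unit at $\fp$, the values $\psi_\gamma(\fp)^{q^i}$ cannot all vanish.

Suppose next that $N(\eta)=0$ at $\fp$. Then $\fp$ is defined over $\overline{\mathbb F}_q$. In a local parameter $T$ over $\overline{\mathbb F}_q$, write $\gamma/\omega'=\sum_i\beta_iT^i$ with $\beta_i\in\overline{\mathbb F}_q[t]/(N)$. As $\omega'$ is regular at $\fp$, we have $\beta_i\neq0$ for some $i\leq0$. The coefficient of $T^i$ in $\psi_\gamma$ is $-\Res_N(\beta_i\omega)$. It is nonzero because $\lambda_1,\lambda_\theta,\ldots,\lambda_{\theta^{m-1}}$ remain linearly independent over $\overline{\mathbb F}_q$. The claim follows.

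Finally, by \eqref{E: psi} and the claim, a zero of $1+\psi_\gamma$ is a zero of $(\theta-\eta)\tau b'=b$.
\end{proof}

The local lemmas do not involve $N$. For any integer $l\leq m$ put
\[
\Gamma_l:=\lim_{J\to\infty}\frac{\prod_{j=1-l}^J(t-y_j)}{\prod_{j=0}^J(t-\theta_j)},\qquad
U:=\prod_{j\geq1}\Bigl(1+\frac{\eps^{q^j}}{\theta-\theta_j}\Bigr).
\]
Since $\theta_j-y_j=\eps^{q^j}$, this agrees with \eqref{E: Gamma m} for $l=m$. Residues and expansions of $\Gamma_l$ are understood as $\eps$-adic limits of those of the finite products. We have
\begin{equation}\label{E: Gamma l}
\Gamma_l=(t-y_{1-l})\Gamma_{l-1},\qquad \Gamma_l^{(1)}=(t-\theta)\Gamma_{l-1}.
\end{equation}
Define $b_l$ by $b_0=1$ and $b_l=(\theta-y_{1-l})b_{l-1}$. Thus $b_1=\eps$ and $b_m=b$.

Let $R_{j,l}$ be the residue of $\Gamma_l\,dt$ at $\theta_j$. Then $R_{0,l}=Ub_l$, and $R_{j,l}\to0$ as $j\to\infty$. Put
\[
\kappa_{j,l}:=R_{j,l}/R_{0,l},\qquad \be_l(X):=\sum_{j\geq0}\kappa_{j,l}X^{q^j}.
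\]
By \eqref{E: Gamma l} we have $R_{j,l}=(\theta_j-y_{1-l})R_{j,l-1}$ and $R_{j-1,l}^q=(\theta_j-\theta)R_{j,l-1}$ for $j\geq1$. The quotient and the difference of these equations give
\begin{align}
\kappa_{j,l}&=\frac{(Ub_l)^{q^j-1}}{D_j}\prod_{i=0}^{j-1}(\theta_j-y_{1-l+i}),\label{E: kappa}\\
\kappa_{j,l}&=\kappa_{j,l-1}+(Ub_l)^{q-1}\kappa_{j-1,l}^q .\label{E: kappa rec}
\end{align}

Let $c\in\Fq$, and let $\xi=\sum_{i\geq1}\xi_it^{-i}\in\Fq(t)$ vanish at infinity. Define
\[
X_l(c,\xi):=c-\sum_{\zeta\in\overline{\mathbb F}_q}\Res_{t=\zeta}(\xi\Gamma_l\,dt),\qquad z_l(c,\xi):=c+\Res_{t=\infty}(\xi\Gamma_l\,dt).
\]
Both lie in $\cD$ and are $\Fq$-linear in $(c,\xi)$. The residue theorem gives
\begin{equation}\label{E: Residue}
X_l(c,\xi)=z_l(c,\xi)+Ub_l\,\be_l(\xi(\theta)).
\end{equation}
For $l\leq0$ we have $z_l(c,\xi)=c$. For $l\geq1$, write $\Gamma_l=\sum_{i\geq0}c_{i,l}t^{l-1-i}$, so that
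\[
z_l(c,\xi)=c-\sum_{i=0}^{l-1}\xi_{l-i}c_{i,l}.
\]
Modulo $\eps$ and up to sign, $c_{0,l},\ldots,c_{l-1,l}$ are the elementary symmetric functions of $y_{1-l},\ldots,y_{-1}$. In the residue field $\Fq(\eta)$ they are polynomials of distinct degrees. Hence, for $l\geq1$,
\begin{equation}\label{E: z zero}
z_l(c,\xi)=0\iff\xi=ct^{-l}+O(t^{-l-1}),
\end{equation}
and otherwise $z_l(c,\xi)$ and $X_l(c,\xi)$ are units of $\cD$. In the latter case we put
\[
f_l(c,\xi):=\theta^{-l}b_l/X_l(c,\xi)\in\eps\cD .
\]
We define $\cR^\circ$ to be the $\eps$-adic closure of the $\fo$-algebra generated by all the $f_m(c,\xi)$, and we put $\fa:=\cR^\circ\cap\eps\cD$. Then $\cR^\circ=\fo\oplus\fa$, and $1+\fa$ is a group.

\begin{lemma}[Distribution relation]\label{L: Dist}
Let $2\leq l\leq m$, and suppose that $f_{l-1}(c,\xi)$ is defined. Then
\[
f_{l-1}(c,\xi)=\sum_{a\in\Fq}f_l\Bigl(c,\frac{\xi+a}{t}\Bigr).
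\]
In particular, every $f_l(c,\xi)$ with $1\leq l\leq m$ lies in $\fa$.
\end{lemma}

\begin{proof}
Put $y:=y_{1-l}$, $Z:=X_l(c,\xi/t)$ and $Z_0:=X_l(0,1/t)=-\Gamma_l(0)$. From \eqref{E: Gamma l} and the identity $\theta(t-y)-y(t-\theta)=(\theta-y)t$ we get
\[
Z_0^{q-1}=\theta/y,\qquad \theta Z-yZ^q=(\theta-y)X_{l-1}(c,\xi).
\]
So $\prod_a(Z+aZ_0)=Z^q-Z_0^{q-1}Z$ is a unit, and all terms of the sum are defined. Moreover
\[
\sum_{a\in\Fq}\frac1{Z+aZ_0}=\frac{Z_0^{q-1}}{Z_0^{q-1}Z-Z^q}=\frac{\theta}{(\theta-y)X_{l-1}(c,\xi)} .
\]
It remains to multiply by $\theta^{-l}b_l=\theta^{-l}(\theta-y)b_{l-1}$.
\end{proof}

Thus $\theta^{-l}b_l=f_l(1,0)\in\fa$ for $1\leq l\leq m$. Taking $l=1$ gives $\teps:=\eps/\theta\in\fa$. Consequently $\power{\fo}{\teps}\subset\cR^\circ$ and $U\in1+\teps\,\power{\fo}{\teps}$. For $j\geq1$, the element $\theta-y_j$ is $\theta_j$ times a unit of $\power{\fo}{\teps}$. Hence $b_l\in\theta^l\power{\fo}{\teps}$ for $l\leq0$.

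\begin{lemma}\label{L: Integral}
For $l\leq0$ we have $\kappa_{j,l}\in\power{\fo}{\teps}$. For $0\leq l\leq m$ and $j\geq1$ we have $\kappa_{j,l}\in\theta^{l(q^j-1)}\fa$. In particular, $\be_l(X)\in X(1+\fa)$ for $0\leq l\leq m$ and $X\in\theta^{-l}\fo$.
\end{lemma}

\begin{proof}
For $1\leq i\leq j$ we have $\theta_j-y_i\in\theta_j\power{\fo}{\teps}$, and $\theta_j-y_j=\theta_j\teps^{\,q^j}$. Also $D_j\in\theta_j^j\fo^\times$. So \eqref{E: kappa} gives $\kappa_{j,0}\in\teps\,\power{\fo}{\teps}$ for $j\geq1$. The case $l<0$ follows from \eqref{E: kappa rec} by descending induction. For $l\geq1$, the elements $\kappa'_{j,l}:=\theta^{-l(q^j-1)}\kappa_{j,l}$ satisfy
\[
\kappa'_{j,l}=\theta^{1-q^j}\kappa'_{j,l-1}+(U\theta^{-l}b_l)^{q-1}(\kappa'_{j-1,l})^q,
\]
and induction on $l$ and $j$ finishes the proof.
\end{proof}

\begin{lemma}\label{L: Generate}
For each nonzero value $z$ of $z_m$, choose one pair $(c,\xi)$ with $z_m(c,\xi)=z$. Modulo any power of $\eps$, the corresponding elements $f_m(c,\xi)$ generate $\cR^\circ$ over $\fo$. Moreover, $\cR$ is the closure of $k\cR^\circ$.
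\end{lemma}

\begin{proof}
Let $f=f_m(c,\xi)$ and $f'=f_m(c',\xi')$ belong to the same $z$. By \eqref{E: z zero} we have $(\xi-\xi')(\theta)\in\theta^{-m}\fo$. So \eqref{E: Residue} and Lemma~\ref{L: Integral} give
\[
f'-f=ff'\,\theta^mU\,\be_m\bigl((\xi-\xi')(\theta)\bigr)\in\fa^2 .
\]
Modulo a power of $\eps$, the ideal $\fa$ is nilpotent and the chosen elements span $\fa/\fa^2$ over $\fo$. They therefore generate $\cR^\circ$.

Let $\cR'$ be the closure of $k\cR^\circ$. By Lemma~\ref{L: Integral} it contains $\be_m(\xi(\theta))$ for every $\xi$. By \eqref{E: Residue},
\[
\theta^{-m}\frac bz=\frac{f}{1-f\,\theta^mU\be_m(\xi(\theta))}.
\]
This element lies in $\cR'$ and is congruent to $f$ modulo the square of the maximal ideal of $\cR'$. So the elements $b/z$ generate $\cR'$ topologically. They are exactly the generators in Definition~\ref{D: R}.
\end{proof}

\subsection{Proof of Theorem~\ref{T: Local}}
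We have seen that $\teps\in\cR^\circ\subset\cR$, so $\power{k}{\eps}\subset\cR$. Let $d\geq0$ and $l:=m-d$. Then $\iota(\tau^d\bG)=\Gamma_l$ and $\iota(\tau^d(bu))=b_l$, whence
\[
\iota(\tau^dW_\alpha)=\frac{b_l}{N(\theta)X_l(1,\alpha/N)},\qquad \iota(F_\gamma)=\frac{\theta^m}{N(\theta)}f_m(0,\gamma/N).
\]
As $\gamma$ varies, the first $m$ coefficients of $\gamma/N$ take every nonzero value in $\Fq^m$. So $z_m(0,\gamma/N)$ takes every nonzero value of $z_m$, and (1) follows from Lemma~\ref{L: Generate}.

For $W_\alpha$ we distinguish three cases, using \eqref{E: Residue}, \eqref{E: z zero} and Lemma~\ref{L: Integral}.
\begin{itemize}
\item Let $d<m$, and let $\alpha$ be monic of degree $d$. Then $z_l(1,\alpha/N)=0$, so
\[
\iota(\tau^dW_\alpha)=\frac1{NU\be_l(\alpha/N)}\in\alpha^{-1}(1+\fa).
\]
\item Let $d<m$, and let $\alpha$ be any other class. By Lemma~\ref{L: Dist},
\[
\iota(\tau^dW_\alpha)=\frac{\theta^l}{N}f_l(1,\alpha/N)\in\theta^{-d}\fa .
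\]
\item Let $d\geq m$. Then
\[
\iota(\tau^dW_\alpha)=\frac{b_l}{N\bigl(1+Ub_l\be_l(\alpha/N)\bigr)}\in\theta^{-d}\power{\fo}{\teps}.
\]
\end{itemize}
This proves (2) and the first half of (3). The second half follows from \eqref{E: Delta F}.

These formulas also give $W_\alpha[d]=S_d(1;\alpha)$. For $d<m$ this is immediate. For $d\geq m$ we have $b_l\equiv1/L_{d-m}$ modulo $\eps$, and \eqref{E: kappa} gives $\be_l\equiv e_{d-m}$. So it follows from \eqref{E: Carlitz} at $X=\alpha/N$.

We turn to (4). By Lemma~\ref{L: Zeros}, the functions $W_\alpha/u$ and $F_\gamma/u$ can have affine poles only at zeros of $b$. Such a zero is $\phi^d(\fp)$ for some $0\leq d<m$ and some zero $\fp$ of $\eps$. By (3) and \eqref{E: Split}, the functions $\tau^d(W_\alpha/u)$ and $\tau^d(F_\gamma/u)$ are regular at $\fp$. Hence $W_\alpha/u$ and $F_\gamma/u$ lie in $\cA$, and the second lies in $\eps\cA$ by (1). Since $\deg b=q^m-1$, Lemma~\ref{L: Zeros} gives $\deg(W_\alpha/u)=q^m-1$ and $\deg(F_\gamma/(\eps u))=E$. Together with (3), this proves (4).

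For (5), put
\[
Y_j:=\frac{W_0^{q^j-1}}{D_j}\prod_{i=0}^{j-1}(\theta_j-\eta^{q^i}).
\]
A degree count gives $Y_j\in\cB_{q^j-1}$ for $j\geq1$. By \eqref{E: kappa} we have
\[
\iota(\sigma\tau^dY_j)=(NU)^{1-q^j}\kappa_{j,m-d}\in\cR,
\]
so $Y_j\in B_{q^j-1}$. Define $W_{s,\alpha}\in M_s$ by
\[
\sum_{s\geq1}W_{s,\alpha}X^{s-1}:=\frac{W_\alpha}{1-W_\alpha\sum_{j\geq0}Y_jX^{q^j}} .
\]
We must show that the value of the right side at $d$ is $\sum_a(a-X)^{-1}$, where $a\equiv\alpha$ is monic of degree $d$. For $d<m$ there is at most one such $a$, and $Y_j[d]=0$ for $j\geq1$, so this is clear. For $d\geq m$ we have $\sum_jY_j[d]X^{q^j}=Ne_{d-m}(X/N)$, and we apply \eqref{E: Carlitz} at $(\alpha-X)/N$. \qed

\subsection{The polynomial $P_m$}

\begin{proposition}\label{P: Pm}
We have $1=\rho_0\leq\rho_1\leq\cdots$, and $\rho_i=q^{m-1}$ for $i\geq m-1$. If $m=3$ and $q$ is prime, then $\rho_1=\binom{q+1}2$.
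\end{proposition}

\begin{proof}
Let $\gr_i\subset k^{1/E}$ be the space of residues of $\eps^{-i}(\cR\cap\eps^i\cD)$. Then $\gr_0=k$, $1\in\gr_1$ and $\gr_i\gr_j\subset\gr_{i+j}$. Put $k_l:=k^{1/q^{l-1}}$. For $2\leq l\leq m$, the residue $z$ of $y_{1-l}+\cdots+y_{-1}$ generates $k_l$ over $k_{l-1}$. The elements $1/(z+c)$ with $c\in\Fq$ span the same space as $z^i/(z^q-z)$ with $0\leq i<q$, so they form a basis of $k_l$ over $k_{l-1}$. By Lemma~\ref{L: Dist}, $\gr_1$ contains their products with the residue of $b_l/\eps$, which is a nonzero element of $k_l$. So $\gr_1$ contains a basis of each step of the tower $k=k_1\subset\cdots\subset k_m$. Therefore $\gr_{m-1}=k^{1/E}$.

Now let $m=3$ and $q=p$. In the residue field we have $\theta=\eta^{q^2}$, and $\gr_1$ is spanned by the elements $(\theta-\eta)(\theta-\eta^q)/z$, where $z\neq0$ lies in the $\Fq$-span of $1$, $\eta+\eta^q$ and $\eta^{q+1}$. The kernel of $\partial:=d/d\eta$ is $k_2$, which has dimension $q$ and lies in $\gr_1$. One checks on the three basis elements that $(\theta-\eta)\partial z=z^q-z$. Hence
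\[
\partial\bigl((\theta-\eta)/z\bigr)=-z^{q-2}.
\]
As $q$ is prime, the powers $z^{q-2}$ span all symmetric polynomials in $\eta$ and $\eta^q$ of degree at most $q-2$ in each. These form a space of dimension $\binom q2$ over $k$. So $\rho_1=q+\binom q2$.
\end{proof}

\section{The key dimension count}\label{S: Count}

\subsection{The regulator}
Fix $w\geq1$ and put $V_w:=\Ci\otimes_k(\cA/\eps^w\cA)$. For $h=Hu^w\in\Ci\otimes\cM_w$ we define
\begin{equation}\label{E: reg}
\reg(h):=\sum_{d\geq0}u^{-w}\tau^dh=\sum_{d\geq0}\frac{\tau^dH}{\prod_{j=1}^d(\theta-y_j)^w}\in V_w .
\end{equation}

\begin{proposition}\label{P: Kernel}
The series \eqref{E: reg} converges in $V_w$. If $\reg(h)=0$, then $h\in\Delta(\Ci\otimes\cB_w)$.
\end{proposition}

\begin{proof}
Each of the $n$ expansions at infinity maps the punctured disc $0<|\pi|<1$ to the curve, and this map is \'etale where $\eps=0$. Every zero of $\eps$ is the image of $\pi=\varpi^{1/E}$ under one of these maps. So convergence and vanishing in $V_w$ can be tested on the discs.

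On a disc, write $H=\pi^{-wq^m}H_0(\pi)$. Then $H_0\in\pi\power{\Ci}{\pi}$ has bounded coefficients, and the $d$-th term of \eqref{E: reg} is
\[
\pi^{-wq^m}H_0(\pi^{q^d})\prod_{j=1}^d\bigl(1+\theta\pi^{(q-1)Eq^j}\bigr)^{-w}.
\]
The sum thus converges to a meromorphic function on $|\pi|<1$. Its poles lie at $\pi=0$ and at the points where $y_j=\theta$ for some $j\geq1$. This proves the first assertion.

Write the sum as $\eps^wJ$. Then $J$ has a pole of order less than $wE$ at $\pi=0$, and
\begin{equation}\label{E: J}
\eps^wJ(\pi)=H(\pi)+J(\pi^q).
\end{equation}
Suppose that $\reg(h)=0$. Then $J$ has no pole where $y_0=\theta$. By \eqref{E: J} and induction on $j$, it has none where $y_j=\theta$. So $J$ is a Laurent series converging on the punctured disc. Its Gauss norms satisfy
\[
|\theta|^w|J|_\varrho\leq\max(|H|_\varrho,|J|_{\varrho^q})\qquad(0<\varrho<1).
\]
They therefore stay bounded as $\varrho\to1$, and $J$ has bounded coefficients.

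Let $\cE$ be the Banach algebra, for the supremum norm, of series $\sum_{i\in\mathbb Z}a_i\pi^i$ with bounded coefficients that tend to $0$ as $i\to-\infty$. The $n$ functions $J$ form an element of $\cE^n$, which is a fixed point of $J\mapsto\eps^{-w}(H+\tau J)$. Since $\eps^{-1}=\sum_{i\geq0}y_0^i/\theta^{i+1}$ has norm $|\theta|^{-1}$, this map is a contraction. It also preserves the closure of $\Ci\otimes\cO$ in $\cE^n$. Hence $J$ lies in that closure.

Elements of $\laurent{\Fq}{\pi}^n$ that are linearly independent over $\Fq$ are orthonormal in $\cE^n$. Choose an $\Fq$-basis $(f_i)$ of $\cO$ that contains a basis of $\{f:\deg f\leq wE\}$, and write $J=\sum_ia_if_i$ with $a_i\to0$. Now keep only the terms $\pi^j$ with $j<-wE$. This kills $J$, and it leaves the $f_i$ of degree greater than $wE$ linearly independent. So their coefficients $a_i$ vanish. Thus $J\in\Ci\otimes\cO$ and $\deg J\leq wE$. By \eqref{E: Delta} and \eqref{E: J}, $h=\Delta(-J(\eps u)^w)$.
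\end{proof}

\subsection{Application of Theorem~\ref{T: Local}}
By \eqref{E: Delta F} and Theorem~\ref{T: Local}, the sequence $F_\gamma[\bullet]$ lies in $\cT_1$, and
\begin{equation}\label{E: F infty}
F_\gamma[\infty]=\sum_{a\in A}\frac1{\gamma+aN}=\frac{\tpi}{N\lambda_\gamma}.
\end{equation}
Modulo $1/\theta$, this value is $\gamma^{-1}$ if $\gamma\in\Fq^\times$ and is $0$ otherwise. Let $G_+\subset G$ be the set of the $r$ classes with monic representative. Then for $w\geq1$
\begin{equation}\label{E: Matrix}
\bigl(F_{\gamma/\sigma}[\infty]^w\bigr)_{\sigma,\gamma\in G_+}\equiv\mathrm{Id}_r\pmod{1/\theta}.
\end{equation}

\begin{theorem}\label{T: Count}
For $w\geq1$ we have $M_w\cap\Delta\cB_w=\Delta B_w$ and
\[
\dim_kM_w/\Delta B_w=n(\rho_0+\cdots+\rho_{w-1})-r .
\]
This quotient is spanned by the monomials
\begin{equation}\label{E: Monomials}
W_\alpha^{w-i}F_{\gamma_1}\cdots F_{\gamma_i}\qquad(\alpha\in G,\ 0\leq i<w,\ \gamma_j\neq0).
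\end{equation}
\end{theorem}

\begin{proof}
Let $g\in\cB_w$ with $\Delta g\in M_w$. By \eqref{E: Tail} we have $\iota(\sigma\tau^dg)\in\cR$ for $d\geq m-1$. The same then holds for all $d$, by descending induction from $\tau^dg=\tau^{d+1}g-\tau^d\Delta g$. So $g\in B_w$, which proves the first assertion.

Let $\cR_{(w)}$ and $\cR^\circ_{(w)}$ be the images of $\cR$ and $\cR^\circ$ in $\cD/\eps^w\cD$. By Theorem~\ref{T: Local}(1), the $\fo$-algebra $\cR^\circ_{(w)}$ is generated by finitely many nilpotent elements and spans $\cR_{(w)}$ over $k$. So $\Lambda:=(\cR^\circ_{(w)})^G$ is an $\fo$-lattice in $(\cR_{(w)})^G$, where the exponent denotes a product indexed by $G$. Through \eqref{E: Split}, the regulator restricts to a map
\[
\reg\colon\Ci\otimes M_w\longrightarrow(\Ci\otimes\cR_{(w)})^G,
\]
whose target has dimension $n(\rho_0+\cdots+\rho_{w-1})$.

We claim that the regulators of the monomials \eqref{E: Monomials} span the target. Let $h$ be such a monomial. By Theorem~\ref{T: Local}(1) and (2), we have $\iota(\sigma h)\in\fa^w\subset\eps^w\cD$ for $\sigma\neq\alpha^{-1}$, while for $\sigma=\alpha^{-1}$
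\[
\iota(\sigma h)\equiv\iota(F_{\sigma\gamma_1})\cdots\iota(F_{\sigma\gamma_i})\pmod{\fa^{i+1}}.
\]
Modulo $\eps^w$, these products span $\fa^i/\fa^{i+1}$ over $\fo$. So the terms with $d=0$ in \eqref{E: reg} span $\Lambda$ over $\fo$ as $h$ varies. By Theorem~\ref{T: Local}(3), the $d$-th term lies in $\theta^{-d}\Lambda$. By Nakayama's lemma, the elements $\reg(h)$ span $\power{\Fq}{1/\theta}\otimes_\fo\Lambda$. This proves the claim.

By Proposition~\ref{P: Kernel} and the first assertion, the kernel of the restricted regulator lies in $\Ci\otimes\Delta B_w$. Hence the monomials span $M_w/\Delta B_w$, and it remains to show that $\reg(\Ci\otimes\Delta B_w)$ has dimension $r$.

The elements $g=H(\eps u)^w$ with $\deg H<wE$ form a subspace of codimension at most $r$ in $\Ci\otimes\cB_w$. Such a $g$ lies in $\Ci\otimes\cM_w$, so the series for $\reg(\Delta g)$ telescopes to $-\eps^wH$, which is $0$ in $V_w$. The dimension is therefore at most $r$. On the other hand, the residue map $\cR_{(w)}\to k$ sends $\reg(\Delta(F_\gamma^w))$ to $(F_{\sigma\gamma}[\infty]^w)_{\sigma\in G}$. By \eqref{E: Matrix}, these vectors are linearly independent for $\gamma\in G_+$. So the dimension is exactly $r$.
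\end{proof}

\section{Main theorems and proofs}\label{S: Main}

\subsection{The Anderson--Brownawell--Papanikolas criterion}

\begin{theorem}[{\cite[Thm.~3.1.1 and Prop.~3.1.3]{ABP04}}]\label{T: ABP}
Let $\Phi$ be a square matrix over $\ok[t]$ whose determinant is a nonzero constant times a power of $t-\theta$. Let $\Psi$ be a column vector of power series over $\Ci$ converging on $|t|\leq1$, with $\Psi^{(-1)}=\Phi\Psi$. Then the entries of $\Psi$ are entire. Every $\ok$-linear relation among the entries of $\Psi(\theta)$ is the value at $t=\theta$ of a $\ok[t]$-linear relation among the entries of $\Psi$.
\end{theorem}

\begin{proposition}\label{P: Indep}
Let $\cH\subset\overline\cM$ be a set of homogeneous elements that is linearly independent modulo $\Delta\overline\cB$. Then the numbers $\tpi^jI(\bh)$, where $j\geq0$ and $\bh$ is a word in $\cH$, are linearly independent over $\ok$.
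\end{proposition}

\begin{proof}
We may enlarge $\cH$ to a basis of $\overline\cM/\Delta\overline\cB$. Fix a bound $w_0$, and consider the finitely many pairs $(j,\bh)$ with $j+\wt(\bh)\leq w_0$. Their number does not depend on the basis. By Lemma~\ref{L: Reduce}, neither does the span of the corresponding values $\tpi^jI(\bh)$. It therefore suffices to treat one basis, and we take one whose elements have the form $h=(1\otimes f)u^w$ with $f\in\cO$.

For such a letter put $\widehat h:=f\Omega^w$, which has Gauss norm less than $1$ on $|t|\leq|\theta|$. Define
\[
\cL(\bh):=\sum_{d_1>\cdots>d_\ell\geq0}\widehat h_1^{(d_1)}\cdots\widehat h_\ell^{(d_\ell)} .
\]
Since $\Omega^{(d)}(\theta)=1/(\tpi L_d)$, we have $\cL(\bh)(\theta)=\tpi^{-\wt(\bh)}I(\bh)$. Moreover
\begin{equation}\label{E: L twist}
\cL(\bh,h)^{(-1)}=\cL(\bh,h)+\widehat h^{(-1)}\cL(\bh).
\end{equation}
The series $\Omega^j\cL(\bh)$ with $j+\wt(\bh)\leq w_0$ thus satisfy a triangular system as in Theorem~\ref{T: ABP}. This holds for every $w_0$. After division by a large power of $\tpi$, any relation among the numbers $\tpi^jI(\bh)$ becomes a relation among the values of such series at $\theta$. So it suffices to prove that the $\cL(\bh)$ are linearly independent over the field $\ok(t,\Omega)$.

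The function $\Omega$ has infinitely many zeros, so it is transcendental over $\ok(t)$. We may thus expand elements of $\ok(t,\Omega)$ as formal Laurent series in $\Omega$, and twisting acts by
\[
\Bigl(\sum_wa_w\Omega^w\Bigr)^{(1)}=\sum_wa_w^{(1)}(t-\theta_1)^{-w}\Omega^w .
\]
Comparing degrees in $t$ shows that the fixed field is $\Fq(t)$.

Suppose that $\sum a_\bh\cL(\bh)=0$ is a nontrivial relation. Choose it so that the maximal length $\ell$ of its words is as small as possible, and then so that it has as few words of length $\ell$ as possible. Then $\ell\geq1$, and we normalize $a_{(\bh_0,h_0)}=1$ for one word $(\bh_0,h_0)$ of length $\ell$. Apply the inverse twist and subtract the original relation. By \eqref{E: L twist} and minimality, the result is the trivial relation. So $a_\bh\in\Fq(t)$ for all words of length $\ell$, and the coefficient of $\cL(\bh_0)$ gives
\[
\sum_{h\in\cH}a_{(\bh_0,h)}\widehat h=a_{\bh_0}^{(1)}-a_{\bh_0}.
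\]
Take the coefficient of $\Omega^w$, where $w=\wt(h_0)$. We obtain $J\in\ok(t)$ with
\begin{equation}\label{E: Cobound}
J^{(1)}-(t-\theta)^wJ=H:=\sum_{h=(1\otimes f)u^w\in\cH}a_{(\bh_0,h)}f .
\end{equation}

By degrees in $t$, the solution $J$ is unique. So it is fixed by all automorphisms of $\ok$ over $K^{1/E}$, and its coefficients are purely inseparable over $K^{1/E}$. Iterating $J=(t-\theta)^{-w}(J^{(1)}-H)$ then gives $J\in K^{1/E}(t)$.

We identify $K^{1/E}(t)$ with the fraction field of $k\otimes_{\Fq}\cO$, by $t\mapsto\theta\otimes1$ and $f\mapsto1\otimes f$. Then \eqref{E: Cobound} reads $\tau J=\eps^wJ+H$. Suppose that $J$ has a pole on the affine curve, and let $e$ be the largest order of such a pole. The left side then has a pole of order $qe$, and the right side has none of order greater than $e$. So $J$ is regular. Suppose that $J$ has a pole of order $e>wE$ at infinity. Then $qe$ exceeds both $e+w(q-1)E$ and $\deg H$, which is again impossible. Hence $J(\eps u)^w\in\overline\cB_w$, and $Hu^w\in\Delta\overline\cB_w$ by \eqref{E: Delta}. But $Hu^w$ is a linear combination of $\cH$ in which $h_0$ has coefficient $1$. This is a contradiction.
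\end{proof}

\subsection{Proof of Theorem~\ref{T: Dim}}
Put $\cP_0:=k$ and $\cP_w:=K\tpi^w\cap k_\infty$ for $w\geq1$. By \eqref{E: F infty} we have $\cP_w=(K\cap k_\infty)F_1[\infty]^w$, so $\dim_k\cP_w=r$ for $w\geq1$. By Theorem~\ref{T: Count}, we can choose a basis $\cH$ of $M/\Delta B$ that consists of monomials \eqref{E: Monomials}.

\begin{theorem}\label{T: Basis}
With $\bh$ running over the words in $\cH$ of weight at most $w$, we have
\[
\cZ_{N,w}=\bigoplus_\bh\cP_{w-\wt(\bh)}\,I(\bh),\qquad \oZ_{N,w}=\bigoplus_\bh\ok\,\tpi^{w-\wt(\bh)}I(\bh).
\]
Moreover, the sum of the spaces $\oZ_{N,w}$ is direct.
\end{theorem}

\begin{proof}
By Theorem~\ref{T: Local}(5),
\begin{equation}\label{E: zeta I}
\zeta_A(\fs;\balpha)=I(W_{s_1,\alpha_1},\ldots,W_{s_\ell,\alpha_\ell}).
\end{equation}
For $g\in B_j$ all values $g[d]$ lie in $k$, which is the residue field of $\cR$. So $g[\infty]\in\cP_j$. Lemma~\ref{L: Reduce} now shows that $\cZ_{N,w}$ is contained in the stated sum.

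Conversely, $W_\alpha[\bullet]\in\cS_1$ and $F_\gamma[\bullet]\in\cT_1$. By Lemma~\ref{L: Product}, each $h\in\cH$ has $h[\bullet]\in\cS_{\wt(h)}$, and hence $I(\bh)\in\cZ_{N,\wt(\bh)}$. Next let $j\geq1$. By \eqref{E: F infty} and Galois conjugation, a $k$-linear relation among the $F_\gamma[\infty]^j$ with $\gamma\in G_+$ persists when every $\gamma$ is replaced by $\gamma/\sigma$. It is then trivial by \eqref{E: Matrix}. So these $r$ elements span $\cP_j$, and $\cP_j\subset\cZ_{N,j}$. With Lemma~\ref{L: Product}, this gives the opposite inclusion.

By Theorem~\ref{T: Count}, $\cH$ is linearly independent modulo $\Delta\overline\cB$. All the sums are therefore direct by Proposition~\ref{P: Indep}.
\end{proof}

By Theorem~\ref{T: Count}, the generating series of the letters is
\[
\sum_{h\in\cH}x^{\wt(h)}=\frac{nxP_m(x)}{(1-x)^2}-\frac{rx}{1-x}.
\]
The generating series of the words is thus
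\begin{equation}\label{E: Words}
\Bigl(1-\sum_{h\in\cH}x^{\wt(h)}\Bigr)^{-1}=\frac{(1-x)^2}{Q(x)-nxP_m(x)}.
\end{equation}
Multiplying by $\sum_w(\dim_k\cP_w)x^w=(1+(r-1)x)/(1-x)$ gives the first formula of Theorem~\ref{T: Dim}. Multiplying by $1/(1-x)$ gives the second. \qed

\subsection{Proof of Theorem~\ref{T: Alg}}
By Lemma~\ref{L: Product} and Theorem~\ref{T: Basis}, $\oZ_N$ is a graded algebra that contains $\tpi$ in weight one. By Lemma~\ref{L: Reduce}, it contains $I(\bh)$ for every word with letters in $\overline M$. The same lemma and Proposition~\ref{P: Indep} then give the following.
\begin{itemize}
\item[$(*)$] For every homogeneous basis of $\overline M/\Delta\overline B$, the iterated sums of the words in that basis form a $\ok[\tpi]$-basis of $\oZ_N$.
\end{itemize}

Let $\mathfrak h:=\bigoplus_{\ell\geq0}\overline M^{\otimes\ell}$. The stuffle product attached to the multiplication of $\overline M$, together with deconcatenation, makes $\mathfrak h$ a connected graded Hopf algebra. This is \cite[\S3]{Ho00}, whose proof works over any field. The map $I$ induces a surjective algebra homomorphism $\mathfrak h\to\oZ_N/(\tpi)$. By \eqref{E: Parts}, its kernel contains the elements
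\[
D(\ba,g,\bc):=(\ba,\Delta g,\bc)-(\ba\cdot g,\bc)+(\ba,\tau g\cdot\bc)\qquad(g\in\overline B),
\]
where the second term is omitted if $\ba$ is empty and the third if $\bc$ is empty. Modulo these elements, $\mathfrak h$ is spanned by the words in $\cH$. By $(*)$, they therefore span the kernel. The deconcatenation of $D(\ba,g,\bc)$ is
\[
\sum_{\ba=(\ba',\ba'')}\ba'\otimes D(\ba'',g,\bc)+\sum_{\bc=(\bc',\bc'')}D(\ba,g,\bc')\otimes\bc'' .
\]
So the kernel is a graded coideal, and $\oZ_N/(\tpi)$ is a Hopf algebra. By \eqref{E: zeta I}, its coproduct deconcatenates $(\fs;\balpha)$. This proves (1).

We next show that $\oZ_N/(\tpi)$ is reduced. Suppose that $\sum_h a_h^ph^p\in\Delta\overline B_{pw}$, where $h$ runs over the elements of $\cH$ of weight $w$ and $a_h\in\ok$. Then $(\sum_ha_hI(h))^p\in\ok\tpi^{pw}$, so all $a_h$ vanish by $(*)$. Thus the elements $h^p$ with $h\in\cH$ are part of a homogeneous basis of $\overline M/\Delta\overline B$. Since
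\[
I(h_1,\ldots,h_\ell)^p=I(h_1^p,\ldots,h_\ell^p),
\]
assertion $(*)$ for this new basis shows that the $p$-th power map is injective on $\oZ_N/(\tpi)$.

We double the degrees and apply Borel's theorem \cite[Thm.~7.11]{MM65}. It says that a connected graded commutative Hopf algebra over a perfect field, of finite dimension in each degree, is as an algebra a tensor product of algebras with one homogeneous generator. Being reduced, $\oZ_N/(\tpi)$ is therefore a polynomial algebra. Homogeneous lifts of its generators, together with $\tpi$, generate $\oZ_N$. As $\tpi$ is not a zero divisor, $\oZ_N$ has the same Hilbert series as the polynomial algebra on these elements. So they are algebraically independent, and (2) follows from Theorem~\ref{T: Dim}. \qed

\subsection{Examples}
In weight one, Theorem~\ref{T: Dim} gives dimension $n$ over $k$ and $n-r+1$ over $\ok$. For irreducible $N$, the latter agrees with the transcendence degree of the values $L(1,\chi)$ found in \cite{LP13}.

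If $\deg N=1$, then $r=1$ and both series equal $(1-x)/(1-qx)$. So
\[
\dim_k\cZ_{N,w}=\dim_{\ok}\oZ_{N,w}=(q-1)q^{w-1}\qquad(w\geq1),
\]
and $\nu_w$ is the number of monic irreducible polynomials of degree $w$ other than $N$. To see a relation, take $q=2$ and $N=\theta$. Then $\psi_1=\theta/\eta$, and
\[
W_0=\frac{(\theta+\eta)u}{\theta},\qquad W_1=\frac{\eta u}{\theta},\qquad F_1=\frac{\eta(\theta+\eta)u}{\theta^2}.
\]
One finds $\Delta(W_0F_1)=W_1^2/\theta+W_0F_1$. Summing over $d$ gives
\[
\zeta_A(2;1)=\theta\,\zeta_A\bigl((1,1);(0,1)\bigr).
\]

If $\deg N=2$, the common denominator is $Q(x)-nx-n(q-1)x^2$. For $q=3$ and $N=\theta^2+1$ it is $1-6x-19x^2$. The dimensions in weights $1,2,3$ are then $8,64,536$ over $k$ and $5,49,389$ over $\ok$.

\subsection{A conjecture}
Let $v$ be a finite place of $k$, possibly dividing $N$, and fix an embedding of $\ok$ in a completed algebraic closure $\mathbb C_v$ of $k_v$. Consider the algebra spanned by Carlitz multiple star polylogarithms at $v$-integral algebraic points in their $\infty$-adic domain of convergence. Chang, Chen and Mishiba \cite[\S\S5.1--5.2]{CCM22} proved that replacing each such value by its $v$-adic counterpart defines a $\ok$-algebra homomorphism $\phi_v$ to $\mathbb C_v$, and that $\phi_v(\zeta_A(q-1))=0$.

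By \eqref{E: zeta I} and inclusion--exclusion, $\oZ_N$ lies in the domain of $\phi_v$. So the $v$-adic MZV's of level $N$,
\[
\zeta_A(\fs;\balpha)_v:=\phi_v(\zeta_A(\fs;\balpha)),
\]
satisfy all the relations determined in this paper. Since $\tpi^{q-1}\in k\,\zeta_A(q-1)$, we also have $\phi_v(\tpi)=0$. The dimensions of their spans over $\ok$ are therefore bounded above by the coefficients of \eqref{E: Words}. We do not prove the matching lower bound. It would follow from the level $N$ form of \cite[Conj.~5.4.1]{CCM22}.

\begin{conjecture}
For every finite place $v$, the kernel of $\phi_v$ on $\oZ_N$ is generated by $\tpi$.
\end{conjecture}

\begin{thebibliography}{IKLNP24b}

\bibitem[A92]{A92} G.~W.~Anderson, \emph{A two-dimensional analogue of Stickelberger's theorem}, in: The Arithmetic of Function Fields, de Gruyter, Berlin, 1992, 51--73.

\bibitem[A96]{A96} G.~W.~Anderson, \emph{Log-algebraicity of twisted $A$-harmonic series and special values of $L$-series in characteristic $p$}, J. Number Theory \textbf{60} (1996), 165--209.

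\bibitem[ABP04]{ABP04} G.~W.~Anderson, W.~D.~Brownawell and M.~A.~Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem[AT09]{AT09} G.~W.~Anderson and D.~S.~Thakur, \emph{Multizeta values for $\mathbb F_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. (2009), 2038--2055.

\bibitem[Br12]{Br12} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. (2) \textbf{175} (2012), 949--976.

\bibitem[C14]{C14} C.-Y.~Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem[CCM22]{CCM22} C.-Y.~Chang, Y.-T.~Chen and Y.~Mishiba, \emph{Algebra structure of multiple zeta values in positive characteristic}, Camb. J. Math. \textbf{10} (2022), 743--783; arXiv:2007.08264.

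\bibitem[CCM23]{CCM23} C.-Y.~Chang, Y.-T.~Chen and Y.~Mishiba, \emph{On Thakur's basis conjecture for multiple zeta values in positive characteristic}, Forum Math. Pi \textbf{11} (2023), e26.

\bibitem[Co88]{Co88} R.~F.~Coleman, \emph{On the Frobenius endomorphisms of Fermat and Artin--Schreier curves}, Proc. Amer. Math. Soc. \textbf{102} (1988), 463--466.

\bibitem[De10]{De10} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES \textbf{112} (2010), 101--141.

\bibitem[DG05]{DG05} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem[DDMS11]{DDMS11} M.~Deneufch\^atel, G.~H.~E.~Duchamp, V.~Hoang Ngoc Minh and A.~I.~Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, in: Algebraic Informatics, Lecture Notes in Comput. Sci. \textbf{6742}, Springer, 2011, 127--139.

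\bibitem[GM22]{GM22} Q.~Gazda and A.~Maurischat, \emph{Carlitz twists: their motivic cohomology, regulators, zeta values and polylogarithms}, arXiv:2212.02972.

\bibitem[Ge19]{Ge19} O.~Gezmi\c{s}, \emph{Deformation of multiple zeta values and their logarithmic interpretation in positive characteristic}, arXiv:1910.02805.

\bibitem[Gon01]{Gon01} A.~B.~Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. \textbf{110} (2001), 397--487.

\bibitem[Go96]{Go96} D.~Goss, \emph{Basic Structures of Function Field Arithmetic}, Springer, Berlin, 1996.

\bibitem[Ha21]{Ha21} R.~Harada, \emph{Alternating multizeta values in positive characteristic}, Math. Z. \textbf{298} (2021), 1263--1291.

\bibitem[Hi24]{Hi24} M.~Hirose, \emph{Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}, arXiv:2408.15975.

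\bibitem[Ho00]{Ho00} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem[IKLNP24a]{IKLNP24a} B.-H.~Im, H.~Kim, K.~N.~Le, T.~Ngo Dac and L.~H.~Pham, \emph{Zagier--Hoffman's conjectures in positive characteristic}, Forum Math. Pi \textbf{12} (2024), e18.

\bibitem[IKLNP24b]{IKLNP24b} B.-H.~Im, H.~Kim, K.~N.~Le, T.~Ngo Dac and L.~H.~Pham, \emph{Zagier--Hoffman's conjectures in positive characteristic II}, arXiv:2402.11539.

\bibitem[La26]{La26} L.~Lai, \emph{A polynomial basis for the multizeta algebra in positive characteristic}, arXiv:2609.24773.

\bibitem[LP13]{LP13} B.~A.~Lutes and M.~A.~Papanikolas, \emph{Algebraic independence of values of Goss $L$-functions at $s=1$}, J. Number Theory \textbf{133} (2013), 1000--1011.

\bibitem[MM65]{MM65} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

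\bibitem[Mi26]{Mi26} Y.~Mishiba, \emph{Involution on a quotient space of multiple zeta values in positive characteristic}, arXiv:2601.00300.

\bibitem[ND21]{ND21} T.~Ngo Dac, \emph{On Zagier--Hoffman's conjectures in positive characteristic}, Ann. of Math. (2) \textbf{194} (2021), 361--392.

\bibitem[Ro02]{Ro02} M.~Rosen, \emph{Number Theory in Function Fields}, Grad. Texts in Math. \textbf{210}, Springer, New York, 2002.

\bibitem[T04]{T04} D.~S.~Thakur, \emph{Function Field Arithmetic}, World Scientific, River Edge, NJ, 2004.

\bibitem[T10]{T10} D.~S.~Thakur, \emph{Shuffle relations for function field multizeta values}, Int. Math. Res. Not. (2010), 1973--1980.

\bibitem[To18]{To18} G.~Todd, \emph{A conjectural characterization for $\mathbb F_q(t)$-linear relations between multizeta values}, J. Number Theory \textbf{187} (2018), 264--287.

\bibitem[Ts26]{Ts26} H.-C.~Tsui, \emph{Mishiba's conjecture on the coaction of $\infty$-adic multiple zeta values}, arXiv:2609.30823.

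\end{thebibliography}

\end{document}
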